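# A short proof that intuitionistic logic is adequate for computability logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that propositional intuitionistic calculus is sound and complete for the game semantics of computability logic. We give a short proof of his theorem, including its effectivity and complexity clauses. Given a finite Kripke model, we attach to each formula a game with a single move, in which the machine must name a finite set that avoids one forbidden number. An induction on formulas shows that these games respect the connectives, and a diagonal argument shows that the game of a refuted formula is incomputable. The counterinterpretation has complexity $\bigsqcup\Pi_1$, which sharpens the original bound.

## 1 Introduction

Computability logic (CL) [4] reads formulas as games between a machine and its environment, and asks which of them a machine can always win. Its intuitionistic fragment has the choice connectives $\sqcap$ and $\sqcup$, the reduction operation $\circ\!\!-$, and a constant $\$$ for a problem of universal strength.

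Japaridze proved intuitionistic calculus sound for this semantics in [5]. He proved it complete for the implicative language in [6], and for the full propositional language in [7]. The proof in [7] brings a formula to a normal form in three stages, builds a counterstrategy, analyzes the chains of dependencies in its runs, and finally passes from uniform validity to validity. Vereshchagin [15] found another proof, and Mezhirov and Vereshchagin [13] published a shorter one for the positive fragment. Theirs is the simplest earlier proof known to me. As I recall it, it rests on Medvedev's theorem [12] that reduces unprovable positive formulas to "critical implications", which are then refuted by a game argument.

The proof below needs no normal form, no theorem on critical implications and no counterstrategy. It does not pass through uniform validity. Apart from one play against an environment that never moves, it only exhibits simple winning strategies for the machine.

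Here is the idea. Think of a set $S$ of worlds as the claim that all its members have been reached. Say that $S$ *supports* $F$ if every world compatible with this claim forces $F$. A computation, which may never halt, declares at most one element forbidden. The game $[F]$ asks for a set that supports $F$ and avoids the forbidden element. The main point is to solve $[E\circ\!\!- F]$ with the help of a solver for $[E]\circ\!\!-[F]$. We give the solver several sets $D$, collect its replies $T$, and return the union of the differences $T\setminus D$. If the forbidden element lies in $T\setminus D$, then our input was correct and the reply was not, so the solver is at fault.

Several ingredients are borrowed.

- From [7] come the tree countermodels, the idea of recording the worlds on which an answer depends, and the hidden variable that ranges over machines. The soundness proof condenses the one in [7], which uses Girard's translation [3].
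- The games $[F]$ are modeled on Medvedev's finite problems [12]. Passing from worlds to sets of worlds is a version of the known representation of finite rooted frames with a top as images of Medvedev frames (see [11]).
- Avoiding the value of a partial computable function is the device behind diagonally noncomputable functions [9].
- Related completeness results for the positive fragment under realizability appear in [2, 14].

The proof uses only Kripke completeness, cut elimination for affine logic, and the general facts about games from [8] stated in Sections 2 and 3. All of these are also taken as given in [7]. Formal definitions of games and machines are in [8].

## 2 Intuitionistic logic

### 2.1 Syntax

Formulas are built with $\sqcap,\sqcup,\circ\!\!-$ from $\$$ and the nonlogical atoms $P_1,P_2,\ldots$, listed lexicographically. Underlined letters denote finite sequences of formulas. The calculus **Int** has the axioms $K\Rightarrow K$ and $\$\Rightarrow K$, the rules of exchange, weakening and contraction in the antecedent, and the following left and right rules, where $i\in\{1,2\}$:

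$$\frac{\underline G,E\Rightarrow K\qquad \underline H\Rightarrow F}{\underline G,\underline H,F\circ\!\!- E\Rightarrow K}\qquad\qquad\frac{\underline G,E\Rightarrow K}{\underline G\Rightarrow E\circ\!\!- K}$$

$$\frac{\underline G,E_1\Rightarrow K\qquad \underline G,E_2\Rightarrow K}{\underline G,E_1\sqcup E_2\Rightarrow K}\qquad\qquad\frac{\underline G\Rightarrow K_i}{\underline G\Rightarrow K_1\sqcup K_2}$$

$$\frac{\underline G,E_i\Rightarrow K}{\underline G,E_1\sqcap E_2\Rightarrow K}\qquad\qquad\frac{\underline G\Rightarrow K_1\qquad\underline G\Rightarrow K_2}{\underline G\Rightarrow K_1\sqcap K_2}$$

A formula $K$ is provable if the sequent $\Rightarrow K$ is.

### 2.2 Kripke semantics

A **model** is a finite tree of worlds, ordered by $\le$ with the root least, together with a forcing relation that persists upward. No world forces $\$$. At each world, $\sqcap$ and $\sqcup$ are evaluated as "and" and "or". A world $v$ forces $E\circ\!\!- F$ iff every $w\ge v$ that forces $E$ also forces $F$.

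**Fact 2.1** ([10]; see also [1]). *If $K$ is not provable in* **Int**, *then the root of some model does not force $K$.*

### 2.3 Computability-logic semantics

A **valuation** assigns constants $1,2,3,\ldots$ to the variables. A game may depend on the valuation, and the machine can read it. A game is **computable** if some machine wins it on every valuation, however the environment behaves. An illegal run is lost by the first offender.

The operations we need are the following. We write $!$ for branching recurrence.

- A predicate is a game without moves, won by the machine iff it is true.
- In $A\sqcup B$ and $\bigsqcup xA(x)$, the machine must choose a component or a constant, and play continues in the chosen game. It loses if it never chooses. In $A\sqcap B$ the environment has this obligation.
- In $A\to B$ both games are played in parallel, with the roles reversed in $A$. The machine wins iff it wins $B$ or the environment loses $A$.
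- In $!A$ the environment may at any time split a thread of play into two copies of its current position. The machine must win $A$ in every thread.
- $A\circ\!\!- B$ is $!A\to B$. Here it is the machine that may split $A$, and it wins iff it wins $B$ or the environment loses $A$ in some thread.

All our games are static, a property that these operations preserve. The two machine models of [8], HPMs and EPMs, can be effectively converted into each other without changing the static games they win. We diagonalize over HPMs. We describe strategies as EPMs, for which the environment moves only when granted permission. A strategy that is waiting, or has finished, keeps granting permission.

An **interpretation** $^*$ assigns a static game $P_i^*$ to each $P_i$, and assigns to $\$$ the infinite choice conjunction

$$\$^*=B\sqcap P_1^*\sqcap P_2^*\sqcap\cdots,$$

where $B$ is a static game called the **base**. It extends to all formulas by commuting with the connectives. A formula $K$ is **valid** if $K^*$ is computable for every $^*$. It is **uniformly valid** if one machine, a **uniform solution**, wins $K^*$ for every $^*$.

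### 2.4 Main theorem

A $\Sigma_1$-predicate has the form $\exists yR$, where $R$ is decidable and depends on finitely many variables. Let $\Pi_1$ be the class of negations of such predicates, and $\Sigma_1^B$ the class of their Boolean combinations. An interpretation has **complexity** $\bigsqcup C$ if its base and all the games $P_i^*$ have the form $\bigsqcup xA$ with $A\in C$. As in [7], $A$ may depend on variables other than $x$.

**Theorem 2.2.** *A formula is provable in* **Int** *iff it is valid iff it is uniformly valid. Moreover:*

*(a) A uniform solution for $K$ can be constructed effectively from an* **Int***-proof of $K$.*

*(b) If $K$ is not provable, then $K^*$ is incomputable for some interpretation $^*$ of complexity $\bigsqcup\Pi_1$, and hence of complexity $\bigsqcup\Sigma_1^B$.*

This is Theorem 2.6 of [7], with $\Pi_1$ added to clause (b). Uniform validity implies validity, so it suffices to prove (a) and (b).

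## 3 Affine logic

By **affine logic** we mean the propositional linear sequent calculus without units and with unrestricted weakening. Its implication is $\to$, its additives are $\sqcap,\sqcup$, and its exponential is $!$. It treats $\$$ as an ordinary atom, and $E\circ\!\!- F$ abbreviates $!E\to F$.

We write $\Gamma\vdash C$ if it derives the sequent with hypotheses $\Gamma$ and conclusion $C$. Cut is admissible. The rules for $!$ are contraction of $!$-formulas, **dereliction** (prefix a hypothesis with $!$), and **promotion** (from $!\Gamma\vdash C$ infer $!\Gamma\vdash{!C}$).

**Fact 3.1** ([8]). *From an affine proof of a formula one can effectively construct a machine that wins it, whatever static games its atoms stand for.*

In particular there is a machine, the *copycat*, that wins $A\to A$ for every static $A$.

**Fact 3.2** ([8]). *There are effective operations on machines, independent of the static games $A$ and $B$, that turn solutions of $A$ and $A\to B$ into a solution of $B$, and a solution of $A$ into a solution of $!A$.*

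Combining the two operations, we can effectively turn solutions of $A$ and $A\circ\!\!- B$ into a solution of $B$. We call this **modus ponens**.

## 4 The soundness of intuitionistic logic

Call the formulas

$$\$\to P_i\qquad\text{and}\qquad !(E_1\sqcup E_2)\to({!E_1}\sqcup{!E_2})$$

**auxiliary**. Each has a uniform solution, which can be written down effectively. For the first, select the conjunct $P_i^*$ of $\$^*$ and continue as the copycat. For the second, wait for the environment to choose some $E_i$ in the antecedent; it loses if it never does. Then choose $!E_i$ in the consequent and continue as the copycat on $!E_i^*\to{!E_i^*}$.

Write $\Gamma\vdash^+C$ if $!\Delta,\Gamma\vdash C$ for some finite list $\Delta$ of auxiliary formulas. The added hypotheses begin with $!$, so $\vdash^+$ is closed under cut and all the affine rules, including promotion. Also, $A\vdash^+B$ whenever $A\to B$ is auxiliary.

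**Lemma 4.1.** *If* **Int** *proves $\underline G\Rightarrow K$, then $!\underline G\vdash^+K$.*

**Proof.** First, $\$\vdash^+K$ for every $K$, by induction on $K$. For atoms, use an identity axiom or an auxiliary formula. For compound formulas, use the right rules and weakening.

Now use induction on the **Int**-proof. The axioms follow by dereliction from $K\vdash K$ and $\$\vdash^+K$. The structural rules and the right rules translate into affine rules. Three cases remain.

*Left $\sqcap$.* Dereliction and promotion give $!(E_1\sqcap E_2)\vdash{!E_i}$. Cut this with the premise.

*Left $\sqcup$.* The premises give $!\underline G,\ {!E_1}\sqcup{!E_2}\vdash^+K$. Cut this with $!(E_1\sqcup E_2)\vdash^+{!E_1}\sqcup{!E_2}$.

*Left $\circ\!\!-$.* Promoting the second premise gives $!\underline H\vdash^+{!F}$, and hence $!\underline H,\ {!F}\to E\vdash^+E$. Dereliction and promotion give $!\underline H,\ !({!F}\to E)\vdash^+{!E}$. Cut this with the first premise. $\Box$

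**Proof of Theorem 2.2(a).** Let $K$ be provable. By Lemma 4.1, affine logic proves some formula

$$A_1\circ\!\!-(A_2\circ\!\!-\cdots(A_m\circ\!\!- K)\cdots)$$

with $m\ge0$ and all $A_j$ auxiliary. Find such a proof by search, and apply Fact 3.1 to it. Then apply modus ponens $m$ times, using the uniform solutions of the $A_j$. The resulting machine wins $K^*$ and does not depend on $^*$. $\Box$

For static games, write $A\approx B$ if both $A\circ\!\!- B$ and $B\circ\!\!- A$ are computable.

**Corollary 4.2.** *The relation $\approx$ is an equivalence relation, is respected by $\sqcap,\sqcup,\circ\!\!-$, and preserves computability.*

**Proof.** **Int** proves that implication is reflexive and transitive, and that each connective respects mutual implication. Interpret the atoms of these theorems by the games in question, and apply Theorem 2.2(a) and modus ponens. Preservation of computability is modus ponens itself. $\Box$

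## 5 From worlds to games

Fix a model with worlds $1,\ldots,n$. From now on, a **set** is a subset of $\{1,\ldots,n+2\}$. The two extra elements are not worlds. We identify the sets with the constants $1,\ldots,2^{n+2}$ in some fixed way.

### 5.1 Support

For a world $w$, let $D_w$ be the set of worlds $v\le w$ in the tree order. A set $S$ **supports** $F$ if every world $w$ with $S\subseteq D_w$ forces $F$.

Supersets of a set supporting $F$ also support $F$. A set contained in no $D_w$ supports every formula. This applies to $\{n+1\}$, to $\{n+2\}$, and to any set supporting $\$$.

**Lemma 5.1.**

1. *$S$ supports $E\sqcap F$ iff it supports both $E$ and $F$. It supports $E\sqcup F$ iff it supports at least one of them.*
2. *If $S$ supports $E\circ\!\!- F$ and $T$ supports $E$, then $S\cup T$ supports $F$.*
3. *Let $X$ consist of the worlds that force $E$ but not $F$. Then $D_w$ supports $E$ for each $w\in X$. If $T_w$ supports $F$ for each $w\in X$, then $\bigcup_{w\in X}(T_w\setminus D_w)$ supports $E\circ\!\!- F$.*

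**Proof.** (1) This is trivial if $S$ is contained in no $D_w$. Otherwise $S$ is a chain in the tree. Let $v$ be its greatest world, or the root if $S$ is empty. Then $S\subseteq D_w$ iff $v\le w$. By persistence, $S$ supports exactly the formulas that $v$ forces.

(2) If $S\cup T\subseteq D_w$, then $w$ forces both $E\circ\!\!- F$ and $E$, so it forces $F$.

(3) The first assertion follows from persistence. For the second, suppose that the union is contained in $D_v$ and that $v$ does not force $E\circ\!\!- F$. Choose $w\in X$ with $v\le w$. Then $T_w\setminus D_w\subseteq D_v\subseteq D_w$, which means that $T_w\subseteq D_w$. Hence $w$ forces $F$, contrary to $w\in X$. $\Box$

### 5.2 The forbidden element

Let $\mathcal H_1,\mathcal H_2,\ldots$ be an effective list of all HPMs. Fix a variable $z$ different from $x$. Let $e_c$ be the valuation that sends $z$ to $c$ and all other variables to $1$.

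Define a partial computable function $b$ as follows. On input $c$, simulate $\mathcal H_c$ on $e_c$ against an environment that never moves. If $\mathcal H_c$ makes a move, and its first move is a nonempty set $S$, put $b(c)=\min S$. Otherwise $b(c)$ is undefined.

On a valuation sending $z$ to $c$, a set is **safe** unless $b(c)$ is defined and belongs to it. A union of safe sets is safe. A set is **good for $F$** if it is safe and supports $F$. Define

$$[F]\;=\;\bigsqcup x\,(x\text{ is a set that is good for }F).$$

The player responsible for $[F]$ has one move, and wins iff it uses that move to name a set good for $F$.

The predicate in parentheses depends only on $x$ and $z$. It is in $\Pi_1$, because only finitely many sets support $F$ and the condition "$b(z)$ is defined and belongs to $x$" is in $\Sigma_1$.

**Lemma 5.2.** *If the root does not force $K$, then $[K]$ is incomputable.*

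**Proof.** Suppose that $\mathcal H_c$ wins $[K]$. On $e_c$, against the environment that never moves, its only move must be a set $S$ good for $K$. The empty set does not support $K$, so $S$ is nonempty. Then $b(c)=\min S\in S$, so $S$ is not safe, a contradiction. $\Box$

## 6 Main lemma

**Lemma 6.1.** *For all formulas $E$ and $F$,*

$$[E]\sqcup[F]\approx[E\sqcup F],\qquad [E]\sqcap[F]\approx[E\sqcap F],\qquad([E]\circ\!\!-[F])\approx[E\circ\!\!- F].$$

**Proof.** We give six strategies. In checking a strategy for $A\circ\!\!- B$, we may assume that the environment moves legally and wins $A$ in every thread, since otherwise the machine wins. Our strategies ignore constants that are not sets. Support of a fixed formula is decided by a finite table. The first five strategies are justified by Lemma 5.1(1) and (2).

*Case 1: $([E]\sqcup[F])\circ\!\!-[E\sqcup F]$.* The environment chooses a disjunct and names a set good for it. Name the same set.

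*Case 2: $[E\sqcup F]\circ\!\!-([E]\sqcup[F])$.* The environment names a set good for $E\sqcup F$. Choose a disjunct that this set supports, and name the set there.

*Case 3: $([E]\sqcap[F])\circ\!\!-[E\sqcap F]$.* Split the antecedent into two threads, and select $[E]$ in one and $[F]$ in the other. The environment names a set good for $E$ and a set good for $F$. Name their union.

*Case 4: $[E\sqcap F]\circ\!\!-([E]\sqcap[F])$.* The environment names a set good for $E\sqcap F$. If it also selects a conjunct of the consequent, name the same set there. If it never does, the machine wins the consequent.

*Case 5: $[E\circ\!\!- F]\circ\!\!-([E]\circ\!\!-[F])$.* The environment must name a set good for $E\circ\!\!- F$ and a set good for $E$, or else lose. Name their union.

*Case 6: $([E]\circ\!\!-[F])\circ\!\!-[E\circ\!\!- F]$.* Let $X$ be as in Lemma 5.1(3). If $X$ is empty, name the empty set, which is good for $E\circ\!\!- F$.

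Otherwise, before granting any permission, split the antecedent into one thread for each $w\in X$. In thread $w$, name $D_w$ in the component $![E]$. Any copies of this component that the environment later makes inherit that move.

Next read the value $c$ of $z$. Alternate steps of the computation of $b(c)$ with granting permission, until one of the following events occurs, and act on the first to occur.

- **(i)** The computation of $b(c)$ halts. In the consequent, name one of $\{n+1\}$ and $\{n+2\}$ that does not contain $b(c)$.
- **(ii)** In every thread $w$, the environment has named in $[F]$ a set $T_w$ that supports $F$. In the consequent, name
$$S=\bigcup_{w\in X}(T_w\setminus D_w).$$

To see that this wins, recall that $D_w$ supports $E$. If $D_w$ is safe, the machine therefore wins $![E]$ in thread $w$. Since the environment wins that thread, we have:

$$\text{if }D_w\text{ is safe, the environment names a set good for }F\text{ in thread }w.\tag{$\dagger$}$$

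One of the two events does occur. If $b(c)$ is defined, its computation halts. If it is undefined, every set is safe, and $(\dagger)$ yields (ii).

The set named in (i) is good for every formula. The set $S$ named in (ii) supports $E\circ\!\!- F$ by Lemma 5.1(3). If $S$ were not safe, we would have $b(c)\in T_w\setminus D_w$ for some $w\in X$. Then $D_w$ would be safe and $T_w$ would not, contradicting $(\dagger)$. So in both events the machine wins the consequent. $\Box$

## 7 Completing the proof

**Proof of Theorem 2.2(b).** Let $K$ be unprovable. By Fact 2.1, choose a model whose root does not force $K$, and form the games $[F]$ for that model. Let $^*$ be the interpretation with $P_i^*=[P_i]$ and base $[\$]$. It has complexity $\bigsqcup\Pi_1$, and

$$\$^*=[\$]\sqcap[P_1]\sqcap[P_2]\sqcap\cdots.$$

We have $\$^*\approx[\$]$. To win $\$^*\circ\!\!-[\$]$, select the first conjunct and repeat the set that the environment names. To win $[\$]\circ\!\!-\$^*$, repeat the environment's set in whichever conjunct it selects. This works because a set good for $\$$ is good for every formula.

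Thus $F^*\approx[F]$ for all atoms $F$. By induction, Lemma 6.1 and Corollary 4.2 extend this to all formulas. In particular $K^*\approx[K]$. The game $[K]$ is incomputable by Lemma 5.2, and so $K^*$ is incomputable by Corollary 4.2. $\Box$

**Remark 7.1.** In clause (b), $\Pi_1$ cannot be replaced by $\Sigma_1$. Consider Peirce's formula $((P\circ\!\!- Q)\circ\!\!- P)\circ\!\!- P$, which is unprovable, and let $P^*=\bigsqcup xA(x)$ with $A\in\Sigma_1$. Let the machine search for a constant satisfying $A$, name it in the final consequent if it finds one, and make no other move. If such a constant exists, the machine wins. If not, every legal run of $P^*$ is lost by the player responsible for it. The same then holds for $((P\circ\!\!- Q)\circ\!\!- P)^*$, so the machine wins again.
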